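\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ram}{Ram}
\newcommand{\kmin}{k_{\min}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\eps}{\varepsilon}

\title{Exact Matching: Periodic Red Counts and Polynomial Time for Almost All Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}
\keywords{Exact matching, derandomization, Dirac graphs, regular graphs, expanders, random graphs}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
The exact matching problem asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. A randomized polynomial-time algorithm has been known since 1987, and removing the randomness is a standard test case for $\textsc{P}=\textsc{RP}$. We give a deterministic polynomial-time algorithm for almost all graphs, where both the coloring and $k$ may be chosen by an adversary who has seen the graph. More precisely, we solve the problem on graphs of minimum degree $n/2-O(1)$, on graphs with a spanning regular subgraph of linear degree, and on graphs with polynomial vertex expansion. The last class contains, with high probability, every supergraph of $G(n,p)$ with $p\ge n^{-1+\delta}$. The best previous bound for $G(n,1/2)$ was quasi-polynomial. The two degree conditions are nearly sharp: at minimum degree $n/2-n^{\delta}$, and on regular graphs of degree $n^{1-\delta}$, the problem is as hard as on arbitrary graphs. The algorithm rests on a structure theorem. In all the tractable classes, apart from a bounded number of values at the two ends, the attainable numbers of red edges form a periodic set of bounded period. The problem on arbitrary graphs remains open.
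\end{abstract}

\section{Introduction}

An instance of the \emph{Exact Matching Problem} (EM) consists of a graph $G$, a coloring of its edges with red and blue, and an integer $k$. One has to decide whether some perfect matching of $G$ contains exactly $k$ red edges. The smallest and the largest possible number of red edges are found by weighted matching~\cite{edmonds}. The difficulty lies in the values between them.

The problem goes back to Papadimitriou and Yannakakis~\cite{PY}. Mulmuley, Vazirani and Vazirani~\cite{MVV} placed it in \textsc{RP} by means of polynomial identity testing, and no deterministic polynomial-time algorithm has been found since. Few natural problems have this status, so EM is often used to probe the conjecture $\textsc{P}=\textsc{RP}$. One way to make progress is to enlarge the family of graphs on which EM can be solved deterministically for all colorings. The families handled so far are highly structured, and none of them contains a typical graph.

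\textbf{Previous work.}
Among sparse graphs, Pfaffian methods solve EM on planar and $K_{3,3}$-minor-free graphs (see~\cite{yuster}) and on graphs of bounded genus~\cite{GL}. Among dense graphs, Karzanov~\cite{karzanov} settled complete and complete bipartite graphs. El Maalouly and Steiner~\cite{ES} extended this to graphs of bounded independence number $\alpha$ and to bipartite graphs of bounded bipartite independence number $\beta$. El Maalouly, Steiner and Wulf~\cite{ESW} made the algorithm for $\beta$ fixed-parameter tractable, and reduced the same question for $\alpha$ to a parity problem.

The closest work to ours is by El Maalouly, Haslebacher and Wulf~\cite{EHW}. They solve EM on several further dense classes, among them graphs of bounded neighborhood diversity, chain graphs and unit interval graphs. For the random graph $G(n,1/2)$ they obtain quasi-polynomial time. One of their two tools is a local search, analyzed by shortening long alternating cycles along chords. Such arguments, like those of~\cite{ES,ESW}, need edges among a few prescribed vertices. They therefore do not give polynomial time on $G(n,1/2)$, which has independent sets of logarithmic size, or on sparser random graphs.

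For arbitrary graphs, Goel~\cite{goel} recently derived a deterministic $2^{n^{o(1)}}$-time algorithm from newly announced lower bounds for the permanent. A preprint of Du~\cite{du} claims a polynomial-time algorithm for all bipartite graphs. We use neither result. If the second is confirmed, it covers the bipartite instances of our algorithmic theorems, but not the other instances or the structure theorem.

\textbf{Exact matchings modulo a constant.}
In~\cite{ESW} the decisive invariant is the parity of the number of red edges. Parity does not suffice for the graphs considered here. Take three disjoint sets $V_0,V_1,V_2$ of the same even size. Add all edges inside $V_0$ and between $V_1$ and $V_2$ in blue, and all edges inside $V_2$ and between $V_0$ and $V_1$ in red. The minimum degree is $2n/3-1$. A perfect matching with $j$ edges between $V_0$ and $V_1$ has $j/2$ edges inside $V_2$, and hence $3j/2$ red edges. So the attainable values are the multiples of $3$ between $0$ and $n/2$. We will see that, away from the extremes, a congruence is the only possible obstruction.

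\textbf{Our results.}
We work with two conditions. Both refer only to the uncolored graph.

\begin{definition}\label{def:spread}
Let $K\ge1$ be an integer. A graph $G=(V,E)$ on $n$ vertices is \emph{$K$-spread} if it has a fractional matching $f\colon E\to[0,K/n]$ of total weight at least $n/2-K$.
\end{definition}

\begin{definition}\label{def:expander}
Let $0<\eps\le1/2$. A graph $G=(V,E)$ on $n$ vertices is an \emph{$\eps$-expander} if
\[
|N(S)|\ \ge\ \min\{\,n^{\eps}|S|,\ (1/2+\eps)m\,\}
\]
holds in one of two senses. Either $m=n$ and it holds for all $S\subseteq V$, or $G$ is bipartite with two sides of size $m=n/2$ and it holds for all $S$ contained in one side.
\end{definition}

All algorithms below are deterministic and work for every coloring and every $k$.
\begin{itemize}
\item For fixed $K$ and $\eps$, EM is solvable in polynomial time on $K$-spread graphs and on $\eps$-expanders (\Cref{thm:spread,thm:expander}). On these graphs the attainable red counts are periodic, except for a bounded number of values at each end (\Cref{thm:flexible}).
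\item This covers all graphs of minimum degree $n/2-O(1)$, and all graphs with a spanning regular subgraph of linear degree. With high probability it also covers every graph that contains slightly more than half of the edges at each vertex of $G(n,p)$, for $p\ge n^{-1+\delta}$ (\Cref{cor:classes}). In particular, adding $n^{1+\delta}$ random edges to any graph makes EM tractable, even if the colors are chosen afterwards.
\item There is an algorithm that is correct on all graphs and takes expected polynomial time on a uniformly random graph with a worst-case coloring (\Cref{cor:expected}).
\item Lowering the minimum degree to $n/2-n^{\delta}$, or the regular degree to $n^{1-\delta}$, gives back the general problem (\Cref{thm:hard}).
\end{itemize}

We do not resolve EM on arbitrary graphs, nor the question from~\cite{ESW} of whether it is fixed-parameter tractable in $k$. The exponents of our running times are large constants that depend on $K$ or $\eps$. Statements marked $(\star)$ are proved in the appendix.

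\section{Preliminaries}\label{sec:prelim}

Graphs are simple and $n$ is the number of vertices. We write $N(S)$ for the set of vertices with a neighbor in $S$; it may intersect $S$. We write $e(S,T)$ for the number of ordered pairs $(u,v)\in S\times T$ with $uv\in E$. The Ramsey number is denoted by $\Ram(\cdot,\cdot)$.

We abbreviate perfect matching by PM, and let $r(M)$ be the number of red edges of $M$. The minimum and maximum of $r$ over all PMs are $\kmin$ and $\kmax$. The \emph{distance} of two PMs is $\dist(M,M')=|M\setminus M'|=|M'\setminus M|$. Clearly $|r(M)-r(M')|\le\dist(M,M')\le n/2$.

Let $C$ be an $M$-alternating cycle. Its \emph{size} is $|C\cap M|$, and its \emph{weight} is $w_M(C)=r(M\Delta C)-r(M)$. The absolute value of the weight is at most the size. To \emph{flip} $C$ is to replace $M$ by $M\Delta C$. We say that $C$ \emph{points to} a PM $M'$ if $\dist(M\Delta C,M')<\dist(M,M')$. When vertex-disjoint cycles are flipped together, their effects on $r$ add up, and so do their effects on the distance to $M'$.

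Fix a PM $M$. For a vertex $u$, let $\bar u$ be its partner and $[u]=u\bar u$ its edge in $M$. The \emph{exchange digraph} of $M$ has vertex set $V$, and an arc $u\to v$ whenever $u\bar v\in E$. A directed path or cycle is \emph{proper} if its vertices lie on distinct edges of $M$. A proper cycle $u_1\to\dots\to u_j\to u_1$ with $j\ge2$ describes an $M$-alternating cycle of size $j$, with edges $[u_i]$ and $u_i\bar u_{i+1}$. A vertex $u$ \emph{avoids} a set $X\subseteq M$ if $[u]\notin X$.

We say that $u$ is \emph{$(D,x)$-linked} to $v$ if either $[u]=[v]$, or the following holds. For every $X\subseteq M$ with $|X|\le x$ there is a proper path from $u$ to $v$ with at most $D$ arcs whose inner vertices avoid $X$.

\section{Solving EM on Spread Graphs and Expanders}\label{sec:main}

This section proves the following two theorems.

\begin{theorem}\label{thm:spread}
For every fixed $K$, EM can be solved in deterministic polynomial time on $K$-spread graphs.
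\end{theorem}

\begin{theorem}\label{thm:expander}
For every fixed $\eps$, EM can be solved in deterministic polynomial time on $\eps$-expanders.
\end{theorem}

Both rely on one property: a PM can be moved toward any distant PM by flipping a short cycle, even when a few edges are forbidden.

\begin{definition}\label{def:flexible}
A class $\mathcal G$ of graphs is \emph{flexible} if there is an integer $\Lambda$ such that for every $x$ there is an integer $B$ with the following property. Let $M,M'$ be PMs of some $G\in\mathcal G$ with $\dist(M,M')\ge B$, and let $X\subseteq M$ with $|X|\le x$. Then some $M$-alternating cycle of size at most $\Lambda$ points to $M'$ and contains no edge of $X$.
\end{definition}

It is essential that $\Lambda$ does not depend on $x$. Since $\dist(M,M')\le n/2$, we may increase $B$ and thereby assume that $n$ is large in terms of $x$ whenever we verify the definition.

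\begin{theorem}\label{thm:flexible}
Let $\mathcal G$ be a flexible class. Then EM can be solved in deterministic polynomial time on $\mathcal G$, and a solution is found if there is one. Moreover, there are constants $\ell$ and $\pi$ such that the following holds for every red-blue colored $G\in\mathcal G$ with a PM, and every $k$ with $\kmin+\ell\le k\le\kmax-\ell$:
\[
\text{some PM has } r(M)=k \iff \text{some PM has } r(M)\equiv k \pmod{\pi}.
\]
\end{theorem}

We describe the algorithm in \Cref{sec:algorithm} and prove \Cref{thm:flexible} in \Cref{sec:lemmas}. In \Cref{sec:expander,sec:spread} we show that expanders and spread graphs form flexible classes.

\subsection{Tools from Prior Work}

Targets near the extremes are handled by the following result. We include its short proof to keep the paper self-contained.

\begin{proposition}[from \cite{EHTW}]$(\star)$\label{prop:extreme}
On any graph, if $k\le\kmin+\ell$ or $k\ge\kmax-\ell$ for some $\ell\ge1$, then EM can be solved in deterministic time $n^{O(\ell)}$, and a solution is found if there is one.
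\end{proposition}

We also use the fact that among any $c$ integers, some nonempty subfamily has a sum divisible by $c$. Indeed, two of the $c+1$ prefix sums agree modulo $c$. This is the usual source of proximity bounds under congruence constraints; see for example~\cite{NSZ}.

Finally, we borrow two ideas. One is to approach $k$ by local search and finish by enumeration~\cite{ES,EHW}. The other is to obtain short cycles by closing up pieces of $M\Delta M'$, as the skips of~\cite{ES,ESW} do. We close a piece by a short path that may run anywhere in the graph, rather than by chords. This is what lets us dispense with any bound on independent sets.

\subsection{The Main Algorithm}\label{sec:algorithm}

Fix a flexible class $\mathcal G$ with its constant $\Lambda$. Call a cycle \emph{short} if its size is at most $\Lambda$. For $h\ge1$, let $B(h)\ge1$ be the constant that \Cref{def:flexible} gives for $x=h\Lambda$. Apply the definition $h$ times, each time forbidding the matching edges of the earlier cycles. This gives:
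\begin{equation}\label{eq:many}
\begin{gathered}
\text{if $\dist(M,M')\ge B(h)$, then there are $h$ vertex-disjoint}\\
\text{short $M$-alternating cycles that point to $M'$.}
\end{gathered}
\end{equation}
We use the constants
\[
B_0=B(\Lambda),\qquad h=\Lambda(3B_0+\Lambda),\qquad \ell=\max\{B_0,B(h)\},\qquad R=B_0+\Lambda(2B_0+\Lambda).
\]

The idea is to descend from a PM with $\kmax$ red edges toward one with $\kmin$ red edges, while refusing to go below a floor slightly above $k$. When the descent gets stuck, it is because many disjoint short cycles would all lower the red count. These cycles let us correct any small error that has the right residue. A second argument shows that the right residue is always available nearby.

\subparagraph{Input:} A red-blue colored graph $G\in\mathcal G$ and an integer $k$.

\subparagraph{Phase 1:} Compute PMs $M_{\min}$ and $M_{\max}$ with $\kmin$ and $\kmax$ red edges. Answer ``No'' if $G$ has no PM or if $k\notin[\kmin,\kmax]$. If $k<\kmin+\ell$ or $k>\kmax-\ell$, apply \Cref{prop:extreme} and stop.

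\subparagraph{Phase 2:} Set $M\gets M_{\max}$. As long as some short $M$-alternating cycle $C$ points to $M_{\min}$ and satisfies $r(M\Delta C)\ge k+B_0$, flip it.

\subparagraph{Phase 3:} Enumerate all PMs at distance at most $R$ from $M$. If one of them has $k$ red edges, output it. Otherwise answer ``No''.

\subsection{Proof of the main lemmas}\label{sec:lemmas}

The first lemma says that every attainable residue is attained close to every PM.

\begin{lemma}\label{lem:residue}
Let $M$ and $M^*$ be PMs of $G\in\mathcal G$, and let $1\le c\le\Lambda$. Then there is a PM $M'$ with $r(M')\equiv r(M^*)\pmod c$ and $\dist(M',M)<B_0$.
\end{lemma}

\begin{proof}
Among all PMs with the residue of $M^*$, let $M'$ be closest to $M$. Suppose that $\dist(M',M)\ge B_0$. By \eqref{eq:many} there are $c$ vertex-disjoint $M'$-alternating cycles that point to $M$. Some nonempty subfamily has total weight divisible by $c$. Flipping it preserves the residue and decreases the distance to $M$, a contradiction.
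\end{proof}

The second lemma describes the point at which the descent stops.

\begin{lemma}\label{lem:stuck}
Let $M$ be the PM at the end of Phase 2. Then $k+B_0\le r(M)<k+B_0+\Lambda$. Moreover, for some $c\in\{1,\dots,\Lambda\}$ there are $3B_0+\Lambda$ vertex-disjoint short $M$-alternating cycles of weight exactly $-c$.
\end{lemma}

\begin{proof}
Initially $r(M)=\kmax\ge k+\ell\ge k+B_0$, and Phase 2 maintains $r(M)\ge k+B_0$. Hence
\[
\dist(M,M_{\min})\ge r(M)-\kmin\ge\ell\ge B(h).
\]
By \eqref{eq:many} there are $h$ vertex-disjoint short cycles that point to $M_{\min}$. None of them may be flipped, so each such cycle $C$ satisfies $r(M)+w_M(C)<k+B_0$. It follows that $-\Lambda\le w_M(C)\le-1$ and that $r(M)<k+B_0+\Lambda$. At least $h/\Lambda=3B_0+\Lambda$ of the cycles have the same weight.
\end{proof}

\begin{lemma}\label{lem:close}
Let $M$ and $c$ be as in \Cref{lem:stuck}. If some PM has a red count congruent to $k$ modulo $c$, then some PM at distance at most $R$ from $M$ has exactly $k$ red edges.
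\end{lemma}

\begin{proof}
By \Cref{lem:residue} there is a PM $M'$ with $r(M')\equiv k\pmod c$ and $\dist(M,M')<B_0$. Since $|r(M')-r(M)|<B_0$, we have
\[
0<r(M')-k<2B_0+\Lambda .
\]
Consider the disjoint cycles from \Cref{lem:stuck}. Fewer than $B_0$ of them contain an edge of $M\setminus M'$. Each of the others is $M'$-alternating and still has weight $-c$, and there are at least $2B_0+\Lambda$ of these. Flip $(r(M')-k)/c$ of them in $M'$. The resulting PM has $k$ red edges, and its distance from $M$ is at most $B_0+\Lambda(2B_0+\Lambda)=R$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:flexible}]
Phase 1 takes polynomial time by~\cite{edmonds} and \Cref{prop:extreme}. Each step of Phase 2 decreases $\dist(M,M_{\min})$, so there are at most $n/2$ steps. Each step is carried out by inspecting all short cycles in time $n^{O(\Lambda)}$. Phase 3 takes time $n^{O(R)}$. If a solution exists, then the hypothesis of \Cref{lem:close} holds, so Phase 3 finds a solution.

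For the second statement, let $\pi=\operatorname{lcm}(1,\dots,\Lambda)$. A red count congruent to $k$ modulo $\pi$ is congruent to $k$ modulo $c$, and \Cref{lem:close} applies. The converse is trivial.
\end{proof}

We now prepare the verification of flexibility. Let $M,M'$ be PMs. A \emph{run} is a proper path $p_0\to\dots\to p_j$ in the exchange digraph of $M$, with $j\ge1$ and $p_i\bar p_{i+1}\in M'$ for all $i<j$. Thus a run describes a subpath of $M\Delta M'$, and none of the edges $[p_i]$ belongs to $M'$.

\begin{lemma}\label{lem:runs}
Let $L\ge2$ and $N\ge1$. Let $X\subseteq M$ with $|X|\le x$, and suppose that $\dist(M,M')\ge L(3x+2N)$. Then one of the following holds.
\begin{itemize}
\item[(a)] Some $M$-alternating cycle of size at most $L$ points to $M'$ and has no edge in $X$.
\item[(b)] There are $N$ runs with $L$ vertices each, such that their $NL$ vertices avoid $X$ and lie on distinct edges of $M$.
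\end{itemize}
\end{lemma}

\begin{proof}
Every cycle of $M\Delta M'$ points to $M'$. If (a) fails, then each such cycle of size at most $L$ meets $X$, so these cycles have total size at most $xL$. The remaining cycles have total size at least $2L(x+N)$. A cycle of size $s>L$ can be traversed as a proper directed cycle with $s$ vertices, and cut into $\lfloor s/L\rfloor\ge s/(2L)$ runs with $L$ vertices. This gives at least $x+N$ runs, and at most $x$ of them meet $X$.
\end{proof}

\begin{lemma}\label{lem:closing}
Suppose that a run with $j\ge D$ arcs and a path with at most $D$ arcs together form a proper cycle. Then the corresponding $M$-alternating cycle has size at most $j+D$ and points to $M'$.
\end{lemma}

\begin{proof}
Flipping the cycle adds the $j$ edges of $M'$ that belong to the run. An edge of $M\cap M'$ can be removed only at an inner vertex of the closing path, and there are at most $D-1<j$ such vertices. So the intersection with $M'$ grows.
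\end{proof}

\begin{remark}
Graphs of independence number at most $\alpha$ form a flexible class with $\Lambda=4$. Take $\Ram(\alpha+1,\alpha+1)$ runs $p\to p'$ from \Cref{lem:runs}. Among them, $\alpha+1$ have pairwise adjacent vertices $\bar p$, and two of these also have adjacent vertices $p'$. These two runs form a cycle of size $4$ that points to $M'$. This is the skip construction of~\cite{ES}, and \Cref{thm:flexible} recovers the polynomial-time algorithm given there for bounded $\alpha$.
\end{remark}

\subsection{Main theorem for expanders}\label{sec:expander}

In an expander any run can be closed up. The proof is the usual growth of two search trees, with some care to keep the path proper. In the non-bipartite case of \Cref{def:expander}, we regard $V$ as the only side. In both cases, arcs of the exchange digraph stay within a side.

\begin{lemma}\label{lem:expanderlink}
Let $D=\lfloor6/\eps\rfloor+2$, and let $n$ be large enough in terms of $\eps$ and $x$. For every PM of an $\eps$-expander on $n$ vertices, every vertex $b$ is $(D,x)$-linked to every vertex $a$ on the same side.
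\end{lemma}

\begin{proof}
Assume $[a]\ne[b]$ and let $X\subseteq M$ with $|X|\le x$. Put $q=\lfloor n^{\eps/2}\rfloor$. For large $n$ we have $q>2x+8$ and $q\ge n^{\eps/3}$. For a set $S$ inside one side, the out-neighbors of $S$ are the partners of the vertices in $N(S)$, and the in-neighbors form the set $N(\bar S)$. Both sets therefore satisfy the bound of \Cref{def:expander}.

Start with $F_0=\{b\}$ and $H_0=\{a\}$. We construct sets $F_i$ and $H_i$ of size $q^i$, where $F_i$ consists of out-neighbors of $F_{i-1}$ and $H_i$ of in-neighbors of $H_{i-1}$. All chosen vertices will lie on distinct edges of $M$, and all except possibly $a$ and $b$ will avoid $X$. Call a vertex \emph{blocked} if it lies on an edge of $X$ or on the matching edge of a chosen vertex. Up to and including level $i$, at most $2x+8q^{i}$ vertices are blocked.

Suppose that $n^\eps q^i<(1/2+\eps)m$. Then $F_i$ has at least $n^\eps q^i\ge q^{i+2}>2x+8q^{i+1}$ out-neighbors, and $H_i$ has that many in-neighbors. So we can choose $F_{i+1}$ and $H_{i+1}$ greedily.

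Stop at the first $i$ with $n^\eps q^i\ge(1/2+\eps)m$. Then $q^i\le n^{1-\eps/2}$, and so $i\le3/\eps$. The out-neighbors of $F_i$ and the in-neighbors of $H_i$ are two subsets of the same side, each of size at least $(1/2+\eps)m$. They share at least $2\eps m\ge\eps n$ vertices. At most $2x+8n^{1-\eps/2}$ vertices are blocked, so for large $n$ some shared vertex $z$ is not blocked. Going from $b$ through $F_1,\dots,F_i$, then $z$, then $H_i,\dots,H_1$ to $a$ gives the required path with $2i+2\le D$ arcs.
\end{proof}

\begin{proof}[Proof of \Cref{thm:expander}]
We show that $\eps$-expanders are flexible with $\Lambda=2D$. Let $M,M'$ be far apart and let $|X|\le x$. Apply \Cref{lem:runs} with $L=D+1$ and $N=1$. In case (a) we are done. In case (b) we have a run with $D$ arcs from some $a$ to some $b$. By \Cref{lem:expanderlink}, $b$ is $(D,x+L)$-linked to $a$. Choose a path from $b$ to $a$ whose inner vertices avoid both $X$ and the matching edges of the run. \Cref{lem:closing} gives the required cycle, and \Cref{thm:flexible} applies.
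\end{proof}

\subsection{Main theorem for spread graphs}\label{sec:spread}

Spread graphs need not expand, and need not even be connected. For example, a regular graph may consist of several dense parts with few edges between them; this is the picture behind the robust components of~\cite{KLOS}. A run may leave a part and have no way back. We show that this cannot happen to many runs. The reason is that a fractional perfect matching induces a circulation in the exchange digraph, so whatever leaves a set must return to it.

Let $f$ be as in \Cref{def:spread} and fix a PM $M$. Define $Q_{uv}=f(u\bar v)$ if $u\bar v\in E$, and $Q_{uv}=0$ otherwise. Write $Q(S,T)=\sum_{u\in S,\,v\in T}Q_{uv}$. In this subsection we only use arcs $u\to v$ with $Q_{uv}>0$, and the terms in-neighbor and out-neighbor refer to these arcs. Note that $Q_{u\bar u}=0$.

All entries of $Q$ are at most $K/n$, all row and column sums are at most $1$, and the total sum is at least $n-2K$. Hence, for every $S\subseteq V$,
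\begin{equation}\label{eq:balance}
Q(S,V)\ge|S|-2K\qquad\text{and}\qquad Q(V\setminus S,S)\le Q(S,V\setminus S)+2K .
\end{equation}
The second inequality follows by subtracting $Q(S,S)$ from both sides of $Q(V,S)\le|S|\le Q(S,V)+2K$.

The next lemma is the key step. It gives a set that can be reached robustly from $u$ and that receives only a bounded amount of flow from outside.

\begin{lemma}\label{lem:reach}
Let $x\ge0$, let $g=2(x+32K)+1$, and suppose that $n\ge8Kg$. For every vertex $u$ there is a set $S_u$ such that
\begin{itemize}
\item[(i)] $S_u$ contains all out-neighbors of $u$,
\item[(ii)] $u$ is $(32K,x)$-linked to every vertex of $S_u$, and
\item[(iii)] $Q(V\setminus S_u,S_u)\le18Kg$.
\end{itemize}
\end{lemma}

\begin{proof}
We grow a set by two rules, stop when the growth slows down, and then bound the flow across its boundary.

\subparagraph{Growing the set.}
Let $Z_0$ be the set of out-neighbors of $u$. Obtain $Z_{i+1}$ from $Z_i$ by adding every vertex $v$ for which
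\begin{itemize}
\item[(A)] $v$ has at least $g$ in-neighbors in $Z_i$, or
\item[(B)] there are $g$ vertex-disjoint arcs $z\to y$ with $z\in Z_i$, $y\notin Z_i$ and $y\to v$.
\end{itemize}
Put $x_0=x+32K$. We claim that, for $0\le i\le16K$, the vertex $u$ is $(2i+1,\,x_0-2i)$-linked to every vertex of $Z_i$.

This is clear for $i=0$. For the induction step, let $v\in Z_{i+1}\setminus Z_i$ with $[v]\ne[u]$, and let $X\subseteq M$ with $|X|\le x_0-2i-2$. The edges of $X'=X\cup\{[u],[v]\}$ cover at most $2x_0<g$ vertices.

In case (A), some in-neighbor $z\in Z_i$ of $v$ avoids $X'$. Take a path from $u$ to $z$ whose inner vertices avoid $X\cup\{[v]\}$, and extend it to $v$.

In case (B), both ends of one of the arcs $z\to y$ avoid $X'$. We have $[y]\ne[z]$, because $y\ne z$ and $Q_{z\bar z}=0$. Take a path from $u$ to $z$ whose inner vertices avoid $X\cup\{[y],[v]\}$, and extend it through $y$ to $v$. In both cases the extended path is proper, which proves the claim.

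The $8K$ sets $Z_{i+2}\setminus Z_i$ for $i=0,2,\dots,16K-2$ are disjoint. Fix such an $i$ with
\[
|Z_{i+2}\setminus Z_i|\le\frac{n}{8K},
\]
and put $S=S_u=Z_{i+1}$. Then (i) and (ii) hold. Let $T=V\setminus S$, and split it into
\[
T_1=\{v\in T: Q(v,T)\le1/2\}\qquad\text{and}\qquad T_2=T\setminus T_1 .
\]

\subparagraph{Bounding the flow into $T_1$.}
A vertex $v\in T$ was not added by rule (A), so it has fewer than $g$ in-neighbors in $Z_i$. It has at most $n/(8K)$ further in-neighbors in $S$. Thus $Q(S,v)\le(g+n/(8K))\,K/n\le1/4$, and $Q(S,T_1)\le|T_1|/4$.

\subparagraph{Bounding the flow into $T_2$.}
Take a maximal family of vertex-disjoint arcs from $S$ to $T_2$, say with $j$ arcs, and let $Y$ be the set of their heads. Every vertex of $T_2$ has at least $n/(2K)$ out-neighbors in $T$. So at least $jn/(2K)$ arcs go from $Y$ to $T$. A vertex of $T$ with at least $g$ in-neighbors in $Y$ belongs to $Z_{i+2}$ by rule (B), and so there are at most $n/(8K)$ such vertices. Counting the arcs at their heads gives
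\[
\frac{jn}{2K}\le\frac{jn}{8K}+gn ,
\]
and hence $j\le3Kg$. By maximality, the $2j$ ends of the chosen arcs cover all arcs from $S$ to $T_2$. Each of them accounts for weight at most $1$, so $Q(S,T_2)\le6Kg$.

\subparagraph{Balancing.}
The two bounds and \eqref{eq:balance} give
\[
Q(T,S)\le\frac{|T_1|}{4}+6Kg+2K .
\]
On the other hand, by the definition of $T_1$ and \eqref{eq:balance},
\[
Q(T,S)\ge Q(T_1,V)-Q(T_1,T)\ge\frac{|T_1|}{2}-2K .
\]
Doubling the first inequality and inserting the second yields $2Q(T,S)\le Q(T,S)+12Kg+6K$. Therefore $Q(T,S)\le18Kg$, which is (iii).
\end{proof}

By (iii), only boundedly many vertices outside $S_u$ can send a constant amount of flow into $S_u$. However, this bound grows with $x$, while the runs that we want to close must have a length independent of $x$. We resolve this by considering many runs at once, and closing one of them through a vertex of another.

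\begin{proof}[Proof of \Cref{thm:spread}]
Put
\[
D=32K,\qquad t=8K,\qquad L=2D(t-1)+1,\qquad \gamma=\frac1{32K^2}.
\]
We show that $K$-spread graphs are flexible with $\Lambda=L+2D$. Then \Cref{thm:flexible} finishes the proof.

Let $M,M'$ be far apart, and let $X\subseteq M$ with $|X|\le x$. At most $4K$ rows of $Q$ have sum less than $1/2$. Add the matching edges of these vertices to $X$, so that now $|X|\le x+4K$. Apply \Cref{lem:reach} with the parameter $x'=x+4K+L+D$, and let $g$ and $S_u$ be as given there. Put $J=144Kg/\gamma^2$, and choose an integer $N$ with $\gamma^2N/2>2J+1$. All of these constants depend only on $K$ and $x$. By \Cref{lem:runs} we may assume that there are $N$ runs as in case (b) of that lemma.

\subparagraph{Two similar vertices on each run.}
For a vertex $v$ let $H(v)=\{z: Q_{vz}\ge1/(4n)\}$. If $v$ lies on one of the runs, its row sum is at least $1/2$. Then $Q(v,H(v))\ge1/4$, and so $|H(v)|\ge n/(4K)$.

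On the $i$-th run, mark $t$ vertices such that consecutive marks are $2D$ arcs apart. The sizes of their sets $H(\cdot)$ add up to at least $2n$. By inclusion--exclusion, the sizes of the pairwise intersections add up to at least $n$. So there are marks $a_i$ and $b_i$, with $a_i$ before $b_i$, such that $Y_i=H(a_i)\cap H(b_i)$ has size at least $n/\binom t2\ge\gamma n$.

\subparagraph{Two similar runs.}
Call an ordered pair $(i,j)$ \emph{similar} if $|Y_i\cap Y_j|\ge\gamma^2n/2$. By the Cauchy--Schwarz inequality, $\sum_{i,j}|Y_i\cap Y_j|\ge\gamma^2N^2n$. Hence at least $\gamma^2N^2/2$ pairs are similar.

Let $(i,j)$ be similar. We have $Y_i\subseteq S_{b_i}$ by \Cref{lem:reach}(i), and $Y_j\subseteq H(a_j)$. In the same way, $Y_j\subseteq S_{a_j}$ and $Y_i\subseteq H(a_i)$. Therefore
\[
Q(a_j,S_{b_i})\ge\gamma^2/8\qquad\text{and}\qquad Q(a_i,S_{a_j})\ge\gamma^2/8 .
\]
By \Cref{lem:reach}(iii), for each $i$ at most $J$ similar pairs $(i,j)$ have $a_j\notin S_{b_i}$. Likewise, for each $j$ at most $J$ similar pairs $(i,j)$ have $a_i\notin S_{a_j}$. Since $\gamma^2N^2/2>2JN+N$, there is a pair with
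\[
i\ne j,\qquad a_j\in S_{b_i},\qquad a_i\in S_{a_j}.
\]

\subparagraph{Closing the run.}
Let $X_1$ consist of $X$ and the $L$ matching edges of the $i$-th run. The vertex $a_j$ avoids $X_1$. By \Cref{lem:reach}(ii) there is a proper path from $b_i$ to $a_j$ with at most $D$ arcs whose inner vertices avoid $X_1$. Add the matching edges of these inner vertices to $X_1$; the resulting set has at most $x'$ edges. By \Cref{lem:reach}(ii) again, there is a proper path from $a_j$ to $a_i$ with at most $D$ arcs whose inner vertices avoid the enlarged set.

The two paths and the part of the run from $a_i$ to $b_i$ form a proper cycle whose vertices avoid $X$. The run contributes at least $2D$ and fewer than $L$ arcs, and the two paths contribute at most $2D$. By \Cref{lem:closing}, the cycle has size at most $\Lambda$ and points to $M'$.
\end{proof}

\section{Degree Thresholds and Random Graphs}\label{sec:consequences}

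We now apply the two theorems to familiar graph classes. Recall that an \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, have absolute value at most $\lambda$. Parts (c) and (d) below are stated in the local resilience setting of Sudakov and Vu~\cite{SV}.

\begin{corollary}$(\star)$\label{cor:classes}
Fix an integer $c\ge0$ and a real number $0<\delta<1/2$. EM can be solved in deterministic polynomial time, and the periodicity statement of \Cref{thm:flexible} holds, on the following graphs.
\begin{itemize}
\item[(a)] Graphs of minimum degree at least $n/2-c$.
\item[(b)] Graphs with a spanning regular subgraph of degree at least $\delta n$.
\item[(c)] Graphs that contain a spanning subgraph of minimum degree at least $(1/2+\delta)d$ of an $(n,d,\lambda)$-graph with $d\ge1$ and $\lambda\le dn^{-\delta}$.
\item[(d)] With probability $1-o(1)$ over $\Gamma\sim G(n,p)$, where $p\ge n^{-1+\delta}$: all graphs on the same vertices that contain a spanning subgraph of $\Gamma$ of minimum degree at least $(1/2+\delta)pn$. This includes $\Gamma$ and all its supergraphs on the same vertices.
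\end{itemize}
\end{corollary}

The algorithms are not told which subgraph witnesses the condition. In (d), the only random object is $\Gamma$; the graph, its coloring and $k$ may all depend on it.

Spreadness can be recognized by a maximum flow computation, and it fails for only an exponentially small fraction of all graphs. This gives an algorithm that needs no promise.

\begin{corollary}$(\star)$\label{cor:expected}
There is a deterministic algorithm that solves EM on all graphs and has the following property. Let $\tau(G)$ be its maximum running time on $G$ over all colorings and all $0\le k\le n/2$. Then the expectation of $\tau(G)$ for $G\sim G(n,1/2)$ is polynomial in $n$.
\end{corollary}

Parts (a) and (b) of \Cref{cor:classes} cannot be extended much further without solving the whole problem.

\begin{theorem}$(\star)$\label{thm:hard}
Fix $0<\delta<1$. EM on arbitrary graphs reduces in polynomial time to EM on each of the following classes:
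\begin{itemize}
\item[(a)] graphs of minimum degree at least $n/2-n^{\delta}$;
\item[(b)] regular graphs of degree at least $n^{1-\delta}$.
\end{itemize}
\end{theorem}

\section{Conclusion and Open Problems}

We have derandomized EM on almost all graphs, on Dirac graphs, on dense regular graphs and on polynomial expanders. A single mechanism accounts for all of these cases and for graphs of bounded independence number. If short cycles can steer one perfect matching toward another, then the red counts are periodic away from the extremes, and local search finds them. By \Cref{thm:hard}, a polynomial improvement of either degree condition would put EM in \textsc{P}.

Two questions lie between our results and that goal. The first concerns sparser random graphs: can EM be solved in polynomial time on $G(n,p)$, for all colorings, when the average degree is $n^{o(1)}$? Our closing paths are then no longer of bounded length. The second is whether the exponents in \Cref{thm:spread,thm:expander} can be made independent of $K$ and $\eps$. A natural first step would be to replace the bound $n^{O(\ell)}$ in \Cref{prop:extreme} by a fixed-parameter bound. That would also answer the question of~\cite{ESW} on the parameter $k$.

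\appendix

\section{Missing Proofs from \Cref{sec:main}}

\begin{proof}[Proof of \Cref{prop:extreme}]
By exchanging the colors we may assume that $k\le\kmin+\ell$. Let $M^*$ be a solution, and call a PM \emph{optimal} if it minimizes $r$.

By Edmonds' theorem~\cite{edmonds}, the PM polytope is described by the degree equations, by nonnegativity, and by the inequalities saying that every odd vertex set is left by at least one edge. The optimal PMs span a face of this polytope. If $M^*$ is not optimal, then one of the inequalities is tight for all optimal PMs but not for $M^*$. So either $M^*$ contains an edge that lies in no optimal PM, or $M^*$ contains two edges leaving an odd set that every optimal PM leaves exactly once.

In both cases, prescribing at most two edges of $M^*$ raises the minimum of $r$ by at least one. Delete the ends of these edges and repeat. After at most $\ell$ rounds we have a set $F\subseteq M^*$ with $|F|\le2\ell$ such that the minimum of $r$ over the PMs containing $F$ equals $k$. The algorithm tries every matching $F$ with at most $2\ell$ edges and computes this minimum.
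\end{proof}

\section{Missing Proofs from \Cref{sec:consequences}}

\subsection{Graph classes}

\begin{lemma}\label{lem:flow}
A graph is $K$-spread if and only if
\[
\frac Kn\,e(S,T)\ \ge\ |S|+|T|-n-2K\qquad\text{for all }S,T\subseteq V .
\]
The condition can be tested in polynomial time.
\end{lemma}

\begin{proof}
Build a network on two copies of $V$. Arcs of capacity $1$ lead from the source to the first copy and from the second copy to the sink. For each ordered pair $(u,v)$ with $uv\in E$, an arc of capacity $K/n$ leads from the first copy of $u$ to the second copy of $v$.

Averaging the flow on $(u,v)$ and $(v,u)$ turns a flow of value $\phi$ into a fractional matching of total weight $\phi/2$ with weights at most $K/n$. Conversely, such a fractional matching gives a flow of value $\phi$. The cuts have capacities $(n-|S|)+(n-|T|)+\frac Kn e(S,T)$, so the max-flow min-cut theorem gives the claim.
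\end{proof}

\begin{proof}[Proof of \Cref{cor:classes}]
We showed that $K$-spread graphs and $\eps$-expanders are flexible. Adding finitely many graphs to a flexible class keeps it flexible. So it suffices to verify one of \Cref{def:spread,def:expander} for large $n$.

(a) We apply \Cref{lem:flow} with $K=\max\{4,2c\}$. Assume $|S|\le|T|$, and put $s=|S|$ and $t=n-|T|$. The right-hand side of the condition is $s-t-2K$, so we may assume $s>t$. As $s\le n-t$, this gives $t<n/2$. We claim that
\[
s(n/2-t)\ge\tfrac n4(s-t).
\]
If $s\le n/2$, this follows from $s(n/2-t)-\frac n2(s-t)=t(n/2-s)\ge0$. If $s>n/2$, then $s(n/2-t)\ge\frac n4(n-2t)\ge\frac n4(s-t)$. Now $e(S,T)\ge s(n/2-c-t)\ge\frac n4(s-t)-cn$, and hence
\[
\tfrac Kn e(S,T)\ge\tfrac4n e(S,T)\ge s-t-4c\ge s-t-2K .
\]

(b) If the regular subgraph has degree $d$, give each of its edges weight $1/d$. This shows that the graph is $\lceil1/\delta\rceil$-spread.

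(c) Let $\Gamma$ be the $(n,d,\lambda)$-graph and $H$ its subgraph. For nonempty $S\subseteq V$ put $T=N_H(S)$. The expander mixing lemma (see~\cite{KS}) gives
\[
(1/2+\delta)\,d|S|\le e_\Gamma(S,T)\le\frac dn|S||T|+\lambda\sqrt{|S||T|}.
\]
If $|T|\le(1/2+\delta/2)n$, it follows that $|T|\ge\frac{\delta^2}{4}n^{2\delta}|S|\ge n^{\delta}|S|$ for large $n$. So $H$ and all its supergraphs on $V$ are $(\delta/2)$-expanders.

(d) Put $\eta=\delta/2$. For fixed $S$ and $T$, the quantity $e_\Gamma(S,T)$ is a sum of independent variables with values in $[0,2]$, and its mean is at most $\mu=p|S||T|$. Using $e^\eta-1\le\eta(1+\eta)$, we get
\[
\mathbb E\,\exp\bigl(\eta\, e_\Gamma(S,T)/2\bigr)\le\exp\bigl(\eta(1+\eta)\mu/2\bigr).
\]
Hence $\Pr[e_\Gamma(S,T)\ge(1+\eta)\mu+y]\le e^{-\eta y/2}$. Choose $y=\frac{12}{\delta}(|S|+|T|)\ln n$, which makes this bound $n^{-3(|S|+|T|)}$. By a union bound, with probability $1-o(1)$ all nonempty sets $S,T$ satisfy
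\[
e_\Gamma(S,T)\le(1+\delta/2)\,p|S||T|+\frac{12}{\delta}(|S|+|T|)\ln n .
\]
Assume this, and let $H\subseteq\Gamma$ be a spanning subgraph of minimum degree at least $(1/2+\delta)pn$. Let $S$ be nonempty and $T=N_H(S)$, so that $e_\Gamma(S,T)\ge(1/2+\delta)pn|S|$. Suppose that $|T|\le(1/2+\delta/4)n$. Since $(1+\delta/2)(1/2+\delta/4)\le1/2+3\delta/4$, we obtain
\[
\frac\delta4\,pn|S|\le\frac{12}{\delta}(|S|+|T|)\ln n .
\]
As $pn\ge n^\delta$, this gives $|T|\ge n^{\delta/2}|S|$ for large $n$. So $H$ and all its supergraphs on $V$ are $(\delta/4)$-expanders. Finally, $\Gamma$ has minimum degree $(1-o(1))pn$ with probability $1-o(1)$, so $H=\Gamma$ is allowed.
\end{proof}

\begin{proof}[Proof of \Cref{cor:expected}]
Test whether $G$ is $100$-spread. If it is, use \Cref{thm:spread}. Otherwise use dynamic programming to compute, for each $U\subseteq V$, the red counts of the PMs of $G[U]$. This takes time $2^nn^{O(1)}$. It therefore suffices to show that $G(n,1/2)$ fails the test with probability at most $2^{-n}$.

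Suppose that $S,T$ violate \Cref{lem:flow} for $K=100$, and let $s=\min\{|S|,|T|\}$. Then $s>200$, the larger set has more than $n/2$ vertices, and $e(S,T)<sn/100$. For fixed sets of such sizes, $e(S,T)$ is a sum of independent variables with values in $[0,2]$, and its mean is
\[
\mu=\tfrac12\bigl(|S||T|-|S\cap T|\bigr)\ge sn/5 .
\]
By Chernoff's bound, $\Pr[e(S,T)\le\mu/2]\le e^{-\mu/16}\le e^{-2.5n}$. There are at most $4^n$ pairs $S,T$, and $4^ne^{-2.5n}\le2^{-n}$.
\end{proof}

\subsection{Reductions from the general problem}

\begin{proof}[Proof of \Cref{thm:hard}]
Let $G_0$ be a colored graph on $n_0$ vertices; we may assume that $n_0\ge2$ is even. All added edges are blue. We ensure that the PMs of the new graph restrict to exactly the PMs of $G_0$. The attainable red counts are then unchanged.

(a) Add two independent sets $I$ and $J$, each of size $s=\lceil n_0^{1/\delta}\rceil$. Join every vertex of $J$ to every vertex of $I\cup V(G_0)$. Every PM must match $I$ to $J$. The new graph has $n=2s+n_0$ vertices and minimum degree at least $s=n/2-n_0/2\ge n/2-n^\delta$.

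(b) We first make all degrees odd. The number of vertices of even degree is even, so we can pair them up. For each pair $v,v'$, add new vertices $a,b$ and the edges $va$, $v'a$ and $ab$. The edge $ab$ lies in every PM, since $b$ is a leaf. The resulting graph has $n_1\le2n_0$ vertices, all of odd degree.

Let $d$ be the least odd integer with $d\ge(3n_1)^{1/\delta}$. For each of the $n_1$ vertices $v$, add a copy of $K_{d+1}$. Delete a matching of $(d-\deg v)/2$ edges from this copy, and join the ends of the deleted edges to $v$. The graph is now $d$-regular. Each copy has an even number of vertices and is attached only to $v$, so no PM uses an edge between $v$ and its copy. Each copy also has a PM of its own. Finally, $n=n_1(d+2)\le3n_1d\le d^{1+\delta}$, which gives $d\ge n^{1-\delta}$.
\end{proof}

\end{document}
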